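\documentclass[12pt,a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}\newcommand{\E}{\mathcal E}
\newcommand{\Om}{\Omega}\newcommand{\om}{\omega}\newcommand{\lam}{\lambda}
\newcommand{\ga}{\gamma}\newcommand{\al}{\alpha}\newcommand{\pa}{\partial}
\newcommand{\ee}{{\rm e}}\newcommand{\ii}{{\rm i}}\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\spr}[1]{\langle #1\rangle}\newcommand{\ov}{\overline}
\newcommand{\bm}{\mathbf m}

\title{Branch switching beyond cubic order:\\
all branches at the second eigenvalue of regular polygons}
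\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all branches that bifurcate at the double second Dirichlet
eigenvalue of a regular $n$--gon, for semilinear equations of second order and
for the Swift--Hohenberg equation. For $n\ge5$ the quadratic and cubic
bifurcation equations used for branch switching cannot isolate these branches.
The decision is made at order $n-1$, by a coefficient $C$ built from functions
that are not known explicitly. We prove that $C$ is a polynomial in the Taylor
coefficients of the nonlinearity in which every admissible monomial has a
strictly positive coefficient. As a consequence, for $\Delta u+\lam(u+u^3)=0$ and
every even $n$ there are exactly $n$ branches, we know their Morse indices, and
the problem is $(n-1)$--determined and no less. The hexagon, so far treated
numerically, is the case $n=6$. For a quadratic nonlinearity we obtain the same
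count and determinacy for all $n\ge3$, and for the cubic Swift--Hohenberg equation
and even $n$ we identify the stable patterns. The proof uses a family of cones of
complex functions that is closed under products and resolvents. It needs no
computer assistance.
\end{abstract}

\section{Introduction}
Continuation methods for pattern forming systems of the form
\begin{equation}\label{pde}
\pa_tu=-G(u,\lam),\qquad G(u,\lam)=Au-\lam u-f(u,\lam),\qquad x\in\Om\subset\R^2,
\end{equation}
have to switch branches at branch points (BPs) whose kernel has dimension larger
than one, since symmetries of $\Om$ enforce such BPs. In the tutorial \cite{U19},
Uecker does this by solving quadratic and cubic bifurcation equations (QBE, CBE).
This covers BPs that are $2$-- or $3$--determined. For BPs of higher determinacy
the fallback is to try kernel vectors as predictors, with no guarantee that all
branches are found. The test case in \cite[demo {\tt hexex}]{U19} is
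\begin{equation}\label{hex}
\Delta u+\lam(u+u^3)=0\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
\end{equation}
at the second eigenvalue of a regular hexagon. Trial and error gives two classes
of branches there, which is reported to agree with the determinacy analysis in
\cite[\S6.8.2]{Mei}.

Exact branch counts have been proved for the second eigenvalue of the square
\cite{DGM}, and for rectangles and boxes \cite{MP,CF}. These proofs use explicit
eigenfunctions, and they require that the leading nonlinear term already isolates
the branches. For \eqref{hex} on a regular $n$--gon with $n\ge5$, that
requirement fails. Equivariant theory \cite[Ch.~XIII]{GSS} gives the form of the
reduced equation, and it gives the branches \emph{if} a certain coefficient of
order $n-1$ is nonzero. It does not say whether this holds for a given PDE. We
know of no earlier proof of this for \eqref{hex} on a regular polygon with more
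than four sides. Here we show that the coefficient has a sign, for all $n$ at once.

\paragraph{Setting.}
We identify $\R^2$ with $\C$, write $x=|x|\ee^{\ii\theta}$, and fix
$$n\ge3,\qquad \om=\ee^{2\pi\ii/n},\qquad \ga=\pi/(2n).$$
Throughout, $\Om=\{|x|<\rho(\theta)\}$ is a bounded convex domain, invariant
under $x\mapsto\om x$ and $x\mapsto\bar x$, with
\begin{equation}\label{dom}
\rho(\theta)\ge\rho(2\ga-\theta)\quad\text{for }0\le\theta\le\ga,
\quad\text{with strict inequality for some }\theta .
\end{equation}
This holds if $\rho$ is nonincreasing and not constant on $[0,\pi/n]$. In
particular it holds for the regular $n$--gon with a vertex on the positive real
axis. We call the directions $\beta_j=j\pi/n$ \emph{vertex directions} for even
$j$, and \emph{edge directions} for odd $j$.

Let $\Lambda_1<\Lambda_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian
$-\Delta_D$. By Lemma \ref{spec} below, $\Lambda_2=\Lambda_3<\Lambda_4$, and the
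second eigenspace is spanned by $\re\Phi$ and $\im\Phi$, where
$$\Phi(\om x)=\om\Phi(x),\quad \Phi(\bar x)=\ov{\Phi(x)},\quad \|\Phi\|_{L^2}=1,
\quad \im\Phi>0\text{ in }\Om\cap\{0<\theta<2\ga\}.$$
We put $e_\beta=2\re(\ee^{-\ii\beta}\Phi)$ and consider two operators in \eqref{pde}:
\begin{itemize}
\item[(L)] $A=-\Delta$ with $u=0$ on $\pa\Om$, and $\lam_0=\Lambda_2$.
\item[(SH)] $A=(1+\Delta)^2$ with $u=\Delta u=0$ on $\pa\Om$, and
$\lam_0=(1-\Lambda_2)^2$. Here we assume
$\Lambda_1+\Lambda_2<2<\Lambda_2+\Lambda_4$.
\end{itemize}
The condition in (SH) says that $\Phi$ is the first mode to become unstable. For
each shape it holds in an interval of domain sizes. The function $f$ is real
analytic near $(0,\lam_0)$, with $f(u,\lam)=O(u^2)$ and
$f(u,\lam_0)=\sum_{j\ge2}f_ju^j$. We work in $X=D(A)$ with the graph norm. Since
$\Om$ is convex, $X\subset H^2(\Om)\subset C(\ov\Om)$ \cite{Gri}.

Let $L=A-\lam_0$ and $w_1=\Phi$. For $2\le k\le n/2$ define $w_k\perp N(L)$ by
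\begin{equation}\label{rec}
Lw_k=g_k,\qquad g_k=\sum_{j\ge2}f_j\sum_{k_1+\dots+k_j=k}w_{k_1}\cdots w_{k_j},
\end{equation}
and set
\begin{equation}\label{Cdef}
C=\sum_{j=2}^{n-1}\frac{f_j}{j+1}\sum_{\substack{k_0+\dots+k_j=n\\ 1\le k_i<n/2}}
\int_\Om w_{k_0}\cdots w_{k_j}\dd x+\frac12\int_\Om g_{n/2}\,w_{n/2}\dd x,
\end{equation}
where the last term is omitted for odd $n$. The integrands are complex. They
have winding symmetry of order $n$, and on a disk the integrals cancel to zero.

\begin{theorem}\label{thm1}
In both cases {\rm(L)} and {\rm(SH)},
$$C=\sum_{\bm}C_\bm\,f_2^{m_2}\cdots f_{n-1}^{m_{n-1}},\qquad\text{with }\ C_\bm>0
\ \text{ for every }\bm.$$
The sum is over all tuples $\bm$ of nonnegative integers with
$\sum_j(j-1)m_j=n-2$, and the $C_\bm$ depend only on $\Om$ and $A$.
\end{theorem}

We call the BP \emph{$k$--determined} if adding to $G$ any analytic map
$P:X\times\R\to L^2$ with $P(u,\lam)=O(\|u\|^{k+1})$ changes neither the number
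nor the tangents of the bifurcating half branches. The map $P$ need not be
symmetric or variational.

\begin{theorem}\label{thm2}
Assume $C\ne0$.
\begin{itemize}
\item[(a)] Near $(0,\lam_0)$ the nontrivial zeros of $G$ are exactly the $2n$ half
branches
$$u_j(r)=re_{\beta_j}+O(r^2),\quad \lam_j(r)=\lam_0+O(r),\qquad
0<r<\varepsilon,\quad j=0,\dots,2n-1.$$
The half branches $j$ and $j+n$ form one analytic curve, so there are exactly $n$
branches. The function $u_j$ is even with respect to the line $\theta=\beta_j$.
\item[(b)] The two eigenvalues of $G_u(u_j(r),\lam_j(r))$ near $0$ are
\begin{equation}\label{evs}
\nu_{\rm rad}=r\lam_j'(r)\,(1+o(1)),\qquad
\nu_{\rm ang}=(-1)^jn^2C\,r^{n-2}(1+o(1)).
\end{equation}
Of the other eigenvalues, one is negative in case {\rm(L)} and none is negative
in case {\rm(SH)}.
\item[(c)] The BP is $(n-1)$--determined, and it is not $(n-2)$--determined.
\end{itemize}
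\end{theorem}

Theorem \ref{thm2} is of a familiar kind, and we prove it in \S\ref{red} for
completeness. The new result is Theorem \ref{thm1}, proved in \S\ref{sign}, which
verifies the hypothesis $C\ne0$ for the standard models in Table \ref{tab}. In
\S\ref{ex} we draw the consequences for these models and for branch switching,
and we state what remains open.

\begin{table}[ht]\centering\small
\caption{Some consequences of Theorem \ref{thm1}. In each case there are exactly
$n$ branches.\label{tab}}\smallskip
\begin{tabular}{l|l|l}
nonlinearity $f$&range of $n$&sign of $C$\\\hline
$u^2$, \ $\lam(\ee^u-1-u)$ with $\lam_0>0$&all $n\ge3$&$+$\\
$u^3$, \ $\lam u^3$ with $\lam_0>0$&even $n$&$+$\\
$-u^3$, \ $\lam(\sin u-u)$ with $\lam_0>0$&even $n$&$(-1)^{n/2-1}$\\
$\nu u^2-u^3$&all $n\ge3$&nonzero except for at most $n-2$ values of $\nu$
\end{tabular}
\end{table}

\begin{remark}\label{credit}
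Several ingredients of the proof are borrowed. Reflection in the bisector of a
sector, under a monotonicity condition like \eqref{dom}, is used for first
eigenvalues in \cite{EK,CR}. It is a form of polarization \cite{BS}. Testing an
equation with the projection onto a convex set follows \cite{Ouh}. The ordering of
ground states in dihedral symmetry classes is studied in \cite{HHHN}, and we
claim no novelty for Lemma \ref{spec}. That \eqref{Cdef} needs only
$k\le n/2$ is an instance of Wigner's rule in variational perturbation theory.
What we add are the cones $\K_k$ of \S\ref{sign}. They carry a reflection
inequality through all orders of a nonlinear expansion.
\end{remark}

\section{Some theory: reduction at the double branch point}\label{red}
Functions on $\Om$ are extended by zero. For $0\le b-a\le\pi$ let
$$W[a,b]=\{s\ee^{\ii\psi}:s\ge0,\ a\le\psi\le b\},$$
a closed convex cone in $\C$. We use the sectors $T=\{0<\theta<2\ga\}$ and
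$S=\{0<\theta<\ga\}$.

\subsection{Symmetry classes and the kernel}
Define the real Hilbert spaces
$$H_k=\{w\in L^2(\R^2,\C):\ w(\om x)=\om^kw(x),\ \ w(\bar x)=\ov{w(x)}\},$$
and let $H_k(\Om)$ consist of the elements that vanish outside $\Om$. An element
of $H_k$ is determined by its restriction to $T$. By reflection, the restrictions
of $H_k\cap H^1$ are exactly the functions in $H^1(T)$ with traces in $\R$ on
$\theta=0$ and in $\ee^{2\ii k\ga}\R$ on $\theta=2\ga$. The identity theorem gives
the following fact.
\begin{itemize}
\item[$(*)$] Let $0\ne w\in H_k(\Om)$ be real analytic in $\Om$. If on some nonempty
open subset of $\Om$ its values lie in one line through $0$, then this line is
invariant under conjugation and under multiplication by $\om^k$.
\end{itemize}
For $k=1$ there is no such line. Let $\mu_k$ be the lowest eigenvalue of
$-\Delta_D$ in $H_k(\Om)$.

\begin{lemma}\label{spec}
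We have $\mu_1=\Lambda_2=\Lambda_3<\Lambda_4$, and $\mu_k\ge\Lambda_4$ for
$2\le k\le n-2$. The eigenvalue $\mu_1$ is simple in $H_1(\Om)$. Its
eigenfunction $\Phi$ can be chosen such that $\Phi\in W[0,2\ga]$ and $\im\Phi>0$
in $\Om\cap T$.
\end{lemma}

\begin{proof}
Fix $1\le k\le n-2$. Let $h$ be $\pi$--periodic, with $h(0)=h(\pi)=0$ and
$h(2k\ga)=2\ga$, and linear in between. Its slopes are $1/k$ and $-1/(n-k)$. The
map $s\ee^{\ii\psi}\mapsto s\ee^{\ii h(\psi)}$ is Lipschitz. It sends $\R$ into $\R$
and $\ee^{2\ii k\ga}\R$ into $\ee^{2\ii\ga}\R$. Applying it on $T$ to a ground state
$w=s\ee^{\ii\psi}$ of $H_k(\Om)$, we get $v\in H_1(\Om)\cap H^1$ with $|v|=|w|$ and
$$|\nabla w|^2-|\nabla v|^2=(1-h'(\psi)^2)\,s^2|\nabla\psi|^2\ge0
\quad\text{a.e.\ in }T\cap\{w\ne0\}.$$
Hence $\mu_1\le\mu_k$. If $k\ge2$ and equality holds, then $\psi$ is locally
constant and $v$ is a ground state of $H_1(\Om)$. This contradicts $(*)$. So
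$\mu_k>\mu_1$.

For $k=1$ the function $v$ is a ground state, and $\psi$ is locally constant on
the open subset of $T$ where $w\notin\pm W[0,2\ga]$. By $(*)$ this set is empty, so
$v=\pm w$ pointwise in $T$. The function $\im v$ is nonnegative and superharmonic
in the connected set $\Om\cap T$, and it is not identically zero by $(*)$. So it
is positive there. Thus $\im w$ has no zero in $\Om\cap T$, for every ground state
$w$. This gives simplicity and the choice of $\Phi$.

Finally, $L^2(\Om,\C)$ is the orthogonal sum of the spaces
$E_k=H_k(\Om)\oplus\ii H_k(\Om)$, $k=0,\dots,n-1$, and $E_{n-1}=\ov{E_1}$. The first
eigenfunction lies in $E_0$. By Alessandrini's theorem \cite{Al}, in a bounded
convex planar domain the closure of the nodal line of any second Dirichlet
eigenfunction meets the boundary in exactly two points. Two points cannot form a
set invariant under $x\mapsto\om x$. So $E_0$ contains no second eigenfunction.
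Therefore $\Lambda_2=\min_{1\le k\le n-1}\mu_k=\mu_1$, with eigenspace spanned by
$\Phi$ and $\ov\Phi$.
\end{proof}

In both cases (L) and (SH), $N(L)$ is thus spanned by $\re\Phi$ and $\im\Phi$. Moreover
\begin{equation}\label{fac}
L=-\Delta_D-\Lambda_2\qquad\text{or}\qquad
L=(-\Delta_D-\Lambda_2)\bigl(-\Delta_D-(2-\Lambda_2)\bigr),
\end{equation}
and the shifts occurring in \eqref{fac} lie in $(0,\mu_k)$ for $2\le k\le n-2$. By
induction, \eqref{rec} has unique solutions $w_k\in H_k(\Om)$.

\subsection{The reduced energy}
The map $G$ is the $L^2$ gradient of
$$\E(u,\lam)=\int_\Om\tfrac12u(A-\lam)u-F(u,\lam)\dd x,\qquad
F(u,\lam)=\int_0^uf(s,\lam)\dd s.$$
Let $\Pi$ be the orthogonal projection onto $N(L)^\perp$, and write
$u=z\Phi+\bar z\ov\Phi+v$ with $v=\Pi u$. The analytic implicit function theorem
solves $\Pi G=0$ uniquely by $v=v(z,\bar z,\lam)=O(|z|^2)$. We put
$J=\E(z\Phi+\bar z\ov\Phi+v,\lam)$ and $z=r\ee^{-\ii\beta}$, so that $u=re_\beta+v$.

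Since $\int\Phi^2=0$, the functions $e_\beta$ and $e_\beta'=\pa_\beta e_\beta$ are
orthogonal, with squared norms $2$. Hence
\begin{equation}\label{GJ}
G(re_\beta+v,\lam)=\tfrac12\bigl(\pa_rJ\;e_\beta+r^{-1}\pa_\beta J\;e_\beta'\bigr).
\end{equation}
By uniqueness, $v$ is equivariant and $J$ is invariant under $z\mapsto\om z$ and
$z\mapsto\bar z$. So the power series of $J$ has the form
\begin{equation}\label{Jser}
J=J_0(r^2,\lam)+2\sum_{l\ge1}r^{ln}J_l(r^2,\lam)\cos(ln\beta)=(\lam_0-\lam)r^2+O(r^3).
\end{equation}

\begin{lemma}\label{coef}
$J_1(0,\lam_0)=-C$.
\end{lemma}

\begin{proof}
We fix $\lam=\lam_0$, extend all maps complex analytically, and treat $z$ and
$\bar z$ as independent variables. Write $[z^n]$ for the coefficient of $z^n$. Then
$J_1(0,\lam_0)=[z^n]\,\E(U)$, where $U=z\Phi+v(z,0,\lam_0)$. Expanding $\Pi G(U)=0$
shows that the Taylor coefficients of $U$ of order $k\le n/2$ are the $w_k$ from
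\eqref{rec}. Let $V=\sum_{k\le n/2}z^kw_k$. The difference $U-V$ lies in the range
of $\Pi$, so $\E'(U)(U-V)=0$. Thus
$\E(U)-\E(V)=O(\|U-V\|^2)=O(|z|^{n+1})$.

Let $V_0=\sum_{k<n/2}z^kw_k$. For odd $n$ we have $V=V_0$, and
$[z^n]\,\E(V)=-[z^n]\int F(V_0)=-C$. For even $n$, using $f'(V_0)=O(z)$ and
$[z^{n/2}]f(V_0)=g_{n/2}=Lw_{n/2}$, we find
$$[z^n]\,\E(V)=\tfrac12\int w_{n/2}Lw_{n/2}-[z^n]\int F(V_0)-\int g_{n/2}w_{n/2}=-C.
\qedhere$$
\end{proof}

For $n\ge5$ the terms of \eqref{Jser} up to order $r^4$ do not depend on $\beta$.
This is why the QBE and CBE cannot isolate any direction.

\subsection{Branches, stability and determinacy}
\begin{proof}[Proof of Theorem \ref{thm2}]
(a) By \eqref{Jser}, Lemma \ref{coef} and $|\sin(ln\beta)|\le l\,|\sin n\beta|$,
\begin{equation}\label{polar}
r^{-1}\pa_rJ=2(\lam_0-\lam)+O(r),\qquad
\pa_\beta J=2nr^n\sin(n\beta)\,\bigl(C+O(|r|+|\lam-\lam_0|)\bigr).
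\end{equation}
The first expression is analytic in $(r,\beta,\lam)$. It vanishes exactly on an
analytic graph $\lam=\ell(r,\beta)=\lam_0+O(r)$, and
$\ell(-r,\beta)=\ell(r,\beta+\pi)$. For small $r>0$ the second expression vanishes
exactly at $\beta=\beta_j$. This gives the branches, with
$\lam_j(r)=\ell(r,\beta_j)$. The evenness follows from the equivariance of $v$.

(b) The operator $G_u$ is a self-adjoint bounded perturbation of $L$ of size
$O(r)$. It commutes with the reflection in the line $\theta=\beta_j$. So it has
one even and one odd eigenfunction with small eigenvalue, and suitably normalized
they tend to $e_{\beta_j}$ and $e'_{\beta_j}$ as $r\to0$. The other eigenvalues have
the same signs as for $L$. At the solution we have $\pa_r\pa_\beta J=0$.
Differentiating \eqref{GJ} at fixed $\lam$ therefore gives
$$G_u\,\pa_ru=\tfrac12\pa_r^2J\;e_{\beta_j},\qquad
G_u\,(r^{-1}\pa_\beta u)=\tfrac12r^{-2}\pa_\beta^2J\;e'_{\beta_j}.$$
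Here $\pa_ru\to e_{\beta_j}$ and $r^{-1}\pa_\beta u\to e'_{\beta_j}$. Pairing with the
two eigenfunctions, we obtain $\nu_{\rm rad}=\frac12\pa_r^2J\,(1+o(1))$ and
$\nu_{\rm ang}=\frac12r^{-2}\pa_\beta^2J\,(1+o(1))$. Differentiating the identity
$r^{-1}\pa_rJ=0$ along the branch gives $\pa_r^2J=2r\lam_j'(r)(1+o(1))$. By
\eqref{polar}, $\pa_\beta^2J=2n^2(-1)^jr^n(C+o(1))$. This proves \eqref{evs}.

(c) Let $P$ be analytic with $P=O(\|u\|^{n-1})$, and let $P_{n-1}$ be the part of
$P(\cdot,\lam_0)$ that is homogeneous of degree $n-1$. Replacing $G$ by $G+P$
changes $v$ by $O(r^{n-1})$, and hence changes $f(u,\lam)$ by $O(r^n)$. So the
reduced map \eqref{GJ} changes by
$$r^{n-1}(I-\Pi)P_{n-1}(e_\beta)+O(r^n+r^{n-1}|\lam-\lam_0|).$$
As before, its $e_\beta$--component can be solved for $\lam=\lam_0+O(r)$. Insert
this into the $e'_\beta$--component and divide by $r^{n-1}$. What remains is an
analytic equation $b(\beta)+O(r)=0$, where
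\begin{equation}\label{hbe}
b(\beta)=2nC\sin n\beta+\spr{P_{n-1}(e_\beta),e_\beta'}.
\end{equation}
If all zeros of $b$ in $\R/2\pi\Z$ are simple, then by the implicit function
theorem they correspond one to one to the half branches. If $P=O(\|u\|^n)$, then
$P_{n-1}=0$ and the quadratic part of $G$ is unchanged. So the number and the
tangents of the half branches are unchanged.

For the converse, let $d=1$ for odd $n$ and $d=2$ for even $n$. Let $P$ be the
$L^2$ gradient of the polynomial $2C\re z^n+|z|^{n-d}\re z^d$, where
$z=\int u\ov\Phi$. Then $P$ is homogeneous of degree $n-1$, and
$b(\beta)=-d\sin d\beta$. So $G+P$ has only $2d<2n$ half branches.
\end{proof}

\section{The sign of the coefficient $C$}\label{sign}
\subsection{A family of cones}
Let $\sigma x=\ee^{2\ii\ga}\bar x$ be the reflection in the bisector of $T$. It is
not a symmetry of $\Om$, but \eqref{dom} says that
\begin{equation}\label{incl}
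1_\Om(\sigma x)\le1_\Om(x)\qquad\text{for }x\in S.
\end{equation}
For $w\in H_k$ we put
\begin{equation}\label{tilde}
\tilde w(x)=\ee^{2\ii k\ga}\,w(\ee^{-2\ii\ga}x)=\ee^{2\ii k\ga}\,\ov{w(\sigma x)}.
\end{equation}
This is the counterpart of $w$ on the domain rotated by $\pi/n$. The map
$w\mapsto\tilde w$ is an involution of $H_k$. It commutes with $\Delta$ on $\R^2$,
and it respects products $H_k\cdot H_l\to H_{k+l}$. We compare $w$ and $\tilde w$
by means of the closed convex cones
\begin{align*}
Q_\al&=\{(a,b)\in\C^2:\ a\in W[0,\al],\ \ b\in W[0,2\al],\ \
a-b\in W[-\tfrac\pi2,\al]\},&&0<\al\le\tfrac\pi2,\\
\K_k&=\{w\in H_k:\ (w(x),\tilde w(x))\in Q_{k\ga}\text{ for a.e.\ }x\in S\},&&1\le k\le n.
\end{align*}
We write $\K_k(\Om)=\K_k\cap H_k(\Om)$. Note that
\begin{equation}\label{half}
c\in W[-\tfrac\pi2,\al]\quad\Longleftrightarrow\quad
\re c\ge0\ \text{ and }\ \im(\ee^{-\ii\al}c)\le0 .
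\end{equation}

\begin{lemma}\label{prod}
If $w\in\K_k$ and $v\in\K_l$ are bounded and $k+l\le n$, then $wv\in\K_{k+l}$.
Moreover, $w\in\K_k$ implies $1_\Om w\in\K_k$.
\end{lemma}

\begin{proof}
By \eqref{incl}, multiplication by $1_\Om$ replaces a pair $(a,b)$ by $(a,b)$,
$(a,0)$ or $(0,0)$. This proves the second claim.

For the first claim let $(a_i,b_i)\in Q_{\al_i}$ for $i=1,2$, with
$\al=\al_1+\al_2\le\pi/2$. Clearly $a_1a_2\in W[0,\al]$ and $b_1b_2\in W[0,2\al]$.
It remains to show that $a_1a_2-b_1b_2$ lies in $Z=W[-\pi/2,\al]$.

If $\re b_i<0$ for some $i$, then $b_1b_2\in W[\pi/2,\pi]$. In this case both
$a_1a_2$ and $-b_1b_2$ lie in $Z$.

Otherwise we write $b_i=c_i+\ii t_i$, with
$$t_i\ge0,\qquad c_i\in W[0,\al_i],\qquad a_i-c_i\in W[-\tfrac\pi2,\al_i].$$
If $b_i\in W[0,\al_i]$, we take $t_i=0$. If not, we take for $c_i$ the point on the
ray $\ee^{\ii\al_i}\R_{\ge0}$ with $\re c_i=\re b_i$, and the last condition follows
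from \eqref{half}. Now
$$a_1a_2-b_1b_2=(a_1-c_1)a_2+c_1(a_2-c_2)-\ii t_1c_2-\ii t_2c_1+t_1t_2,$$
and each of the five terms lies in the convex cone $Z$.
\end{proof}

\subsection{Intermezzo: a maximum principle for wedges}
Here a dot denotes the Euclidean product in $\C=\R^2$.

\begin{lemma}\label{wedge}
Let $\Sigma$ be a sector with boundary rays $\Gamma_0,\Gamma_1$, and let
$p_0,p_1\in\C$ be unit vectors with $p_0\cdot p_1\ge0$. Put
$$K=\R_{\ge0}\,p_0+\R_{\ge0}\,p_1,\qquad K'=\{c:\ c\cdot p_0\ge0,\ c\cdot p_1\ge0\},$$
and $Y=\{h\in H^1(\Sigma,\C):h\in p_i\R\text{ on }\Gamma_i,\ i=0,1\}$. Let $M>0$
and $g\in L^2(\Sigma,\C)$, and suppose that $v\in Y$ satisfies
$$\int_\Sigma\nabla v\cdot\nabla h+Mv\cdot h=\int_\Sigma g\cdot h
\qquad\text{for all }h\in Y.$$
If $g\in K$ a.e., then $v\in K$ a.e. The same holds with $K'$ in place of $K$.
\end{lemma}

\begin{proof}
Let $\pi_K$ be the nearest point projection onto $K$. Then $I-\pi_K$ is the
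projection onto $-K'$. Since $p_0\cdot p_1\ge0$, we have $\pi_K(-p_i)=0$. So both
projections map each line $p_i\R$ into itself, and hence map $Y$ into itself.
Either projection $q$ satisfies $y\cdot qy=|qy|^2$ and
$(y-y')\cdot(qy-qy')\ge|qy-qy'|^2$. By difference quotients, this gives
$\nabla y\cdot\nabla(qy)\ge|\nabla(qy)|^2$ a.e.\ for $y\in H^1$.

If $g\in K$, we test with $h=v-\pi_Kv\in-K'$ and get
$\int|\nabla h|^2+M|h|^2\le\int g\cdot h\le0$. If $g\in K'$, we test with
$h=\pi_K(-v)\in K$ and get $\int|\nabla h|^2+M|h|^2\le-\int g\cdot h\le0$. In both
cases $h=0$, which is the claim.
\end{proof}

\subsection{Resolvents preserve the cones}
The restriction $k\le n/2$ in the next lemma keeps the angles in Lemma
\ref{wedge} at most $\pi/2$. This is why we need the form \eqref{Cdef} of the
coefficient.

\begin{lemma}\label{res}
Let $1\le k\le n/2$ and $-1\le\kappa<\mu_k$. Then $(-\Delta_D-\kappa)^{-1}$, taken in
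$H_k(\Om)$, maps $\K_k(\Om)$ into itself.
\end{lemma}

\begin{proof}
Put $\al=k\ga\le\pi/4$. We first work on the whole plane. Let $M>0$, $g\in\K_k$
and $w=(-\Delta+M)^{-1}g$. Then $w\in H_k\cap H^2(\R^2)$, so $w$ is continuous. In
Steps 1--3 we show that $w\in\K_k$.

\emph{Step 1: $w,\tilde w\in W[0,2\al]$ in $S$.}
By \eqref{tilde}, this statement is equivalent to $w\in W[0,2\al]$ in $T$. For the
same reason $g\in W[0,2\al]$ a.e.\ in $T$. We apply Lemma \ref{wedge} with
$\Sigma=T$, $p_0=1$ and $p_1=\ee^{2\ii\al}$. The weak equation on $T$ holds because
each $h\in Y$ extends to an element of $H_k\cap H^1$, and the integrals over
$\R^2$ are $2n$ times those over $T$.

\emph{Step 2: $d=w-\tilde w\in W[-\pi/2,\al]$ in $S$.}
We have $(-\Delta+M)d=g-\tilde g$ and $\tilde d=-d$, that is,
$d(\sigma x)=-\ee^{2\ii\al}\,\ov{d(x)}$. So $d$ is real on $\theta=0$ and lies in
$\ii\ee^{\ii\al}\R$ on $\theta=\ga$. Conversely, each $h\in H^1(S,\C)$ with such traces
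extends, by this reflection rule and those of $H_k$, to an element of
$H_k\cap H^1$ with $\tilde h=-h$. Thus $d$ satisfies the weak equation of Lemma
\ref{wedge} with $\Sigma=S$, $p_0=1$ and $p_1=\ee^{\ii(\al-\pi/2)}$. Here
$K'=W[-\pi/2,\al]$, and $g-\tilde g\in K'$ a.e. Hence $d\in K'$.

\emph{Step 3: $w\in W[0,\al]$ in $S$.}
Let $q=-\im(\ee^{-\ii\al}w)$. Then $(-\Delta+M)q\ge0$ in $S$. On $\theta=0$ the function
$w$ is real, and nonnegative by Step 1, so $q\ge0$ there. On $\theta=\ga$ we have
$\tilde w=\ee^{2\ii\al}\bar w$, so $2q=-\im(\ee^{-\ii\al}d)\ge0$ by Step 2. The weak
maximum principle gives $q\ge0$ in $S$. With Step 1 this proves the claim.

\emph{Step 4: Dirichlet conditions.}
Let $g\in\K_k(\Om)$, and let $y_M$ solve $(-\Delta+1+M1_{\R^2\setminus\Om})y_M=g$ on
$\R^2$. With $R_M=(-\Delta+1+M)^{-1}$ we have
$$y_M=\sum_{j\ge0}(MR_M1_\Om)^jR_Mg .$$
The series converges in $L^2$ because $\|MR_M\|\le M/(M+1)$. By Steps 1--3 and
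Lemma \ref{prod}, $y_M\in\K_k$. Testing the equation with $y_M$ shows that
$\|y_M\|_{H^1}^2+M\|y_M\|^2_{L^2(\R^2\setminus\Om)}\le\|g\|_{L^2}^2$. So every weak
limit as $M\to\infty$ vanishes outside $\Om$, and hence lies in $H_0^1(\Om)$. It
equals $Rg$, where $R=(-\Delta_D+1)^{-1}$. Since $\K_k$ is closed and convex, it is
weakly closed, and $Rg\in\K_k(\Om)$. Finally,
$$(-\Delta_D-\kappa)^{-1}=\sum_{j\ge0}(\kappa+1)^jR^{j+1}$$
on $H_k(\Om)$, where $\|R\|=1/(\mu_k+1)$. All coefficients are nonnegative.
\end{proof}

\begin{corollary}\label{cor}
$\Phi\in\K_1(\Om)$, and $L^{-1}$ maps $\K_k(\Om)$ into itself for $2\le k\le n/2$.
\end{corollary}

\begin{proof}
The second claim follows from \eqref{fac} and Lemma \ref{res}. For the first, let
$g(x)=x\,1_\Om(x)$. In $S$ the pair $(g,\tilde g)$ equals $(x,x)$, $(x,0)$ or
$(0,0)$, so $g\in\K_1(\Om)$. As $\mu_1$ is simple in $H_1(\Om)$, the functions
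$(\mu_1+1)^jR^jg\in\K_1(\Om)$ converge to $c\,\Phi$, where
$c=2n\int_{\Om\cap T}\re(\bar x\Phi)\dd x$. In $T$ both $x$ and $\Phi$ lie in
$W[0,2\ga]$, and $2\ga\le\pi/3$. Hence $c>0$.
\end{proof}

\subsection{Strict positivity}
Let $\K_k^+$ be the set of nonzero elements of $\K_k(\Om)$ that are bounded and
real analytic in $\Om$. For $k\le n/2$ this set is closed under addition, since
$W[0,k\ga]$ contains no line. By Lemma \ref{prod} and the identity theorem,
$\K_k^+\cdot\K_l^+\subset\K_{k+l}^+$ for $k+l\le n$. By Corollary \ref{cor} and
interior analyticity for elliptic equations, $\Phi\in\K_1^+$ and
$L^{-1}\K_k^+\subset\K_k^+$ for $2\le k\le n/2$.

\begin{lemma}\label{int}
Let $y_i\in\K^+_{k_i}$ with $1\le k_i\le n/2$ and $\sum_ik_i=n$. Then
$\int_\Om\prod_iy_i\dd x>0$.
\end{lemma}

\begin{proof}
The product $y=\prod_iy_i$ lies in $\K_n$. Since $2n\ga=\pi$, \eqref{tilde} gives
$\re y(\sigma x)=-\re\tilde y(x)$. Hence
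$$\int_\Om y\dd x=2n\int_T\re y\dd x=2n\int_S\re(y-\tilde y)\dd x,$$
and the last integrand is nonnegative by the definition of $\K_n$.

By \eqref{dom}, the open set $S_0=\{x\in S:\rho(2\ga-\theta)<|x|<\rho(\theta)\}$ is
not empty, and $\tilde y=0$ there. The line $\ee^{\ii k_i\ga}\R$ is not invariant
under conjugation. So by $(*)$ the analytic function $\im(\ee^{-\ii k_i\ga}y_i)$
vanishes only on a null set in $\Om$. Thus, a.e.\ in $S_0$, each $y_i$ is nonzero
with argument in $[0,k_i\ga)$. Then $y$ is nonzero with argument in $[0,\pi/2)$,
and $\re(y-\tilde y)=\re y>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Give $f_j$ the weight $j-1$. We claim that for $k\le n/2$, the function $w_k$ (and
$g_k$, if $k\ge2$) is a homogeneous polynomial of weight $k-1$ in the $f_j$, and
that the coefficient of \emph{every} monomial of this weight lies in $\K_k^+$.

This holds for $k=1$. For $k\ge2$, by \eqref{rec} and induction, each coefficient
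of $g_k$ is a sum of elements of $\K_k^+$. The sum is not empty, because a monomial
of weight $k-1$ that contains $f_j$ occurs in the term
$f_j\Phi^{j-1}w_{k-j+1}$. Applying $L^{-1}$ gives the claim for $w_k$.

By \eqref{Cdef}, $C$ is therefore homogeneous of weight $n-2$. Each $C_\bm$ is a
sum of positive multiples of integrals as in Lemma \ref{int}. It remains to see
that this sum is not empty. Write the monomial as $f_{j_1}\cdots f_{j_q}$, and put
$s_i=1+\sum_{l\le i}(j_l-1)$. Then
$$1=s_0<s_1<\dots<s_q=n-1.$$
If $s_i=n/2$ for some $i$, the monomial splits into two factors of weight $n/2-1$,
and it occurs in $g_{n/2}w_{n/2}$. Otherwise $s_{i-1}<n/2<s_i$ for some $i$, and
the monomial occurs in the term $f_{j_i}\,w_{s_{i-1}}w_{n-s_i}\Phi^{j_i-1}$ of the
first sum in \eqref{Cdef}.
\end{proof}

Table \ref{tab} now follows. The first two rows are immediate. For the third we
use that the substitution $f_j\mapsto\ii^{j-1}f_j$ multiplies $C$ by $\ii^{n-2}$. In
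the fourth row, $C$ is a polynomial of degree $n-2$ in $\nu$.

\section{Three examples, and branch switching}\label{ex}
If $f(u,\lam)=f_3u^3$ with $f_3\ne0$, or $f=\lam u^3$ and $f_3=\lam_0$, then the
radial equation in \eqref{polar} gives
\begin{equation}\label{ell}
\ell(r,\beta)=\lam_0-\tfrac12f_3r^2\int_\Om e_\beta^4\dd x+O(r^4).
\end{equation}
So for each $\lam$ near $\lam_0$ on the appropriate side, and each $\beta$, there
is exactly one small $r=r(\beta)>0$ with $\ell(r,\beta)=\lam$.

\subsection{The hexagon and all even polygons}
\begin{corollary}\label{chex}
Let $n$ be even. At $\lam=\Lambda_2$, problem \eqref{hex} has exactly $n$
bifurcating branches, all of them subcritical pitchforks. The BP is
$(n-1)$--determined and not $(n-2)$--determined. For $\lam$ slightly below
$\Lambda_2$, the $n$ solutions in vertex directions have Morse index $2$, and the
$n$ solutions in edge directions have Morse index $3$. The former are exactly the
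solutions of least energy among all nontrivial solutions of \eqref{hex}.
\end{corollary}

\begin{proof}
We have $C>0$, so all but the last claim follow from Theorem \ref{thm2} and
\eqref{ell}. Every solution has $\E=\frac\lam4\int u^4$. Consider solutions whose
energy does not exceed that of the vertex solutions. As $\lam\uparrow\Lambda_2$
they tend to $0$ in $L^4$, and hence, by the equation, in $H^1_0$ and then in $X$.
So they are among the $2n$ solutions of Theorem \ref{thm2}. By \eqref{polar},
$$\tfrac{\rm d}{{\rm d}\beta}J(r(\beta),\beta,\lam)=\pa_\beta J>0
\qquad\text{for }0<\beta<\pi/n.$$
Thus the vertex solutions have strictly less energy than the edge solutions.
\end{proof}

For the hexagon, \eqref{Cdef} reads
$C=\frac12\Lambda_2^2\int_\Om\Phi^3L^{-1}\Phi^3\dd x$. The corollary proves that the two
classes of branches found in \cite{U19} are the only ones, and that the BP is
exactly $5$--determined. For $n=4$ it recovers the count of \cite{DGM} for the
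cubic nonlinearity.

\subsection{Every order of determinacy occurs}
For $\Delta u+\lam u+u^2=0$ we have $C>0$ for every $n\ge3$. So on the regular
$(k+1)$--gon this one equation has exactly $k+1$ branches at $\Lambda_2$, and the
BP is $k$--determined but not $(k-1)$--determined. Hence no bifurcation equation
of fixed order can serve for all convex polygons, even for this equation.

\subsection{Pattern selection in the Swift--Hohenberg equation}
\begin{corollary}
Let $n$ be even, and consider $\pa_tu=-(1+\Delta)^2u+\lam u-u^3$ in case
{\rm(SH)}. For small $\lam-\lam_0>0$ there are exactly $2n+1$ steady states.
Besides $u=0$, there are $n$ linearly stable states, each odd with respect to an
axis in an edge direction, and $n$ states with one unstable eigenvalue, each odd
with respect to an axis in a vertex direction.
\end{corollary}

\begin{proof}
A steady state satisfies $\spr{Lu,u}+\int u^4=(\lam-\lam_0)\int u^2$, and $L\ge0$.
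So as $\lam\downarrow\lam_0$ all steady states tend to $0$ in $L^4$ and $H^2$, and
then in $X$. Theorem \ref{thm2} and \eqref{ell} give the count and
$\nu_{\rm rad}>0$. The sign of $C$ is $(-1)^{n/2-1}$. By \eqref{evs}, $u_j$ is
therefore stable if and only if $j+n/2$ is odd.

Both $u(x)\mapsto u(-x)$ and $u\mapsto-u$ act as $z\mapsto-z$, so
$u_j(-x)=-u_j(x)$ by uniqueness of $v$. Since $u_j$ is even with respect to the
line $\theta=\beta_j$, it is odd with respect to the perpendicular line
$\theta=\beta_{j+n/2}$.
\end{proof}

\subsection{The branch switching procedure}
At these BPs, the following steps replace the search by trial and error.
\begin{center}\fbox{\parbox{0.93\textwidth}{
\begin{enumerate}
\item Apply $\phi\mapsto\sum_{l=0}^{n-1}\om^{-l}\phi(\om^l\,\cdot)$ to any real kernel
vector $\phi\ne0$. Multiply by a complex constant to obtain $\Phi$.
\item Read off $C\ne0$ and its sign from Theorem \ref{thm1}. If the monomials have
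mixed signs, evaluate \eqref{rec} and \eqref{Cdef}, which takes
$\lfloor n/2\rfloor-1$ linear solves.
\item If $C\ne0$, switch to the directions $e_0$ and $e_{\pi/n}$, each within the
functions that are even with respect to the corresponding axis. There the BP is
simple. All other half branches are rotations of these two, and \eqref{evs} gives
their stability.
\end{enumerate}}}\end{center}

\begin{remark}
a) If $n$ is odd and $f$ is odd in $u$, then every monomial in Theorem
\ref{thm1} vanishes, and $C=0$. The reduced energy can then depend on $\beta$ only
from order $r^{2n}$ on. The coefficient of that order involves classes $H_k$ with
$k>n/2$, to which Lemma \ref{res} does not apply. Thus \eqref{hex} on odd polygons
is not covered here.

b) Our results concern the eigenvalue $\Lambda_2$ and the continuous problem. We
make no claim about higher eigenvalues, or about meshes that break the symmetry.
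\end{remark}

\end{document}
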